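# Mod $p$ cohomology at the generic point, without prisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb, Kisin and Wolfson used prismatic cohomology to show that global $i$-forms on a smooth proper variety force classes in $H^i(-,\mathbb F_p)$ to survive on every dense Zariski open set. We give a direct proof of their theorem, including its logarithmic and cup-product versions, in a slightly larger range of degrees. The classes come from an explicit cocycle, which evaluates a form on the differences between $p$-th roots of a point. No comparison theorem of $p$-adic Hodge theory is assumed.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$, let $W=W(k)$, and let $C$ be an algebraic closure of $W[1/p]$. Let $X$ be a connected smooth proper $W$-scheme of relative dimension $d$, with a relative normal crossings divisor $D$, possibly empty. Put
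$$U=(X\smallsetminus D)_C,\qquad \Omega^i=\Omega^i_{X/W}(\log D).$$
Cohomology of schemes is étale cohomology.

**Theorem 1.** *Let $0\le i\le p-2$.*

*(a) The image of $H^i(U,\mathbb F_p)\to H^i(C(U),\mathbb F_p)$ has dimension at least $\dim_k H^0(X_k,\Omega^i)$.*

*(b) The image of $\bigwedge^i H^1(U,\mathbb F_p)\to H^i(C(U),\mathbb F_p)$ has dimension at least that of the image of $\bigwedge^i H^0(X_k,\Omega^1)\to H^0(X_k,\Omega^i)$.*

A pair over a field of characteristic $0$ has *unramified good reduction at $p$* if it comes from a smooth proper scheme with a relative normal crossings divisor over a discrete valuation subring with uniformizer $p$. A change of ground field (§6) gives the main theorem of [FKW].

**Corollary 2.** *Let $\mathsf X$ be a smooth proper variety over an algebraically closed field of characteristic $0$, and let $\mathsf D$ be a normal crossings divisor. Suppose that the pair has unramified good reduction at $p$, as it does for all large $p$. For $i\le p-2$ and every dense open $\mathsf U'\subset \mathsf X\smallsetminus\mathsf D$,*
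$$\dim\operatorname{im}\big(H^i(\mathsf X\smallsetminus\mathsf D,\mathbb F_p)\to H^i(\mathsf U',\mathbb F_p)\big)\ \ge\ \dim H^0(\mathsf X,\Omega^i_{\mathsf X}(\log \mathsf D)).$$

### Previous results

Bloch and Esnault [BE] proved nonvanishing at the generic point under hypotheses that include ordinary reduction.

Farb, Kisin and Wolfson [FKW, Theorem 4 and Corollary 2.2.13] proved Corollary 2 for $i<p-2$, and for $i\le p-2$ for abelian varieties. They proved (b) for $p>\max(i+1,3)$. Theirs is the only proof I know of in the literature. It uses:

- prismatic and logarithmic prismatic cohomology [BS, K, KY], with the étale and de Rham comparison theorems and the Frobenius isogeny theorem;
- the Deligne–Illusie decomposition [DI];
- the étale cohomology of logarithmic adic spaces.

Kollár and Zhuang [KZ] proved by birational geometry that multiplication by any $m\ge2$ on an abelian variety is incompressible. They do not obtain the restriction theorem or $p$-incompressibility.

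### What is new

The main contribution is the proof, which uses none of the three tools above. It also does not quote almost purity, the primitive comparison theorem or the norm residue theorem. As a by-product, it covers $i=p-2$ in (a) for all $X$, and $p=3$ in (b).

The new step is to produce the required classes from the cocycle of §5. In characteristic $p$, two $p$-th roots of a point are infinitesimally close, so they differ by a tangent vector. Thus $i+1$ roots span an infinitesimal simplex, on which an $i$-form can be evaluated.

Several ideas are borrowed. The local computation in §3 follows Tate [Ta] and Faltings [Fa]. Killing coherent cohomology by means of Jacobians (§4) is due to Bhatt [Bh], and using this to construct periods is due to Beilinson [Be]. We give short complete proofs of what we need from these works. The sheaf of roots is an elementary mod $p$ analogue of the Faltings extension and the Higgs–Tate torsor [AGT]. Passing from degree $1$ to degree $i$ by cup products is as in [DI].

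### Results used

Besides basic scheme theory, Galois cohomology and sheaf cohomology, we use three standard facts. In the first two, $V$ is a valuation ring with algebraically closed fraction field.

**(I) Semistable reduction** (Deligne–Mumford, de Jong; see [Te, Theorem 1.5]). A proper flat finitely presented $V$-curve with smooth generic fibre is dominated by a proper semistable $V$-curve with the same generic fibre. The alteration of the base allowed in [Te] is unnecessary here, because it has a section.

**(II) Jacobians** [BLR, 8.4/1 and 9.4/1]. For a proper semistable $V$-curve $Y$ with geometrically connected fibres, $\operatorname{Pic}^0_{Y/V}$ is a smooth separated semi-abelian scheme with Lie algebra $H^1(Y,\mathcal O)$. In particular, multiplication by $p$ on it is faithfully flat.

**(III) Cohomological descent** [SGA4, V §7 and V$^{\rm bis}$]. Pullback to a proper hypercovering, or to an étale hypercovering, is an isomorphism on cohomology with torsion coefficients.

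## 2. Reduction to two propositions

The case $i=0$ is trivial, so assume that $p$ is odd. Let $\mathfrak o$ be the valuation ring of $C$, with maximal ideal $\mathfrak m=\mathfrak m^2$ and valuation normalized by $v(p)=1$. Fix a primitive $p$-th root of unity $\zeta$ and an element $\varpi$ with $\varpi^p=p$. Put
$$\lambda=(\zeta-1)^p/p,\qquad\text{so that}\qquad v(\lambda)=\frac1{p-1}.$$

Let $R_0$ be the strict henselization of $X$ at the generic point of $X_k$. It is a discrete valuation ring with uniformizer $p$. Its residue field $\kappa$ is a separable closure of $k(X_k)$. Eisenstein polynomials over $W$ remain Eisenstein over $R_0$, so
$$R=R_0\otimes_W\mathfrak o$$
is a henselian valuation ring with residue field $\kappa$ and value group $\mathbb Q$. Note that $\kappa=R_0/p\subset R/p$.

Let $F\supset C(U)$ be the fraction field of $R$, let $\bar R$ be the valuation ring of $\bar F$, and let $G=\operatorname{Gal}(\bar F/F)$. The group $G$ is pro-$p$, because $F$ contains the maximal tame extension of $R_0[1/p]$.

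A *chart* is a connected affine étale $X$-scheme with étale coordinates $t_1,\dots,t_d$ in which $D$ is given by $t_1\cdots t_d=0$. Some of the $t_j$ may be units. Charts cover $X$, and on a chart the forms $d\log t_j$ are a basis of $\Omega^1$.

Fix a chart through which $\operatorname{Spec}R_0\to X$ factors. Its coordinates are units of $R_0$ and form a $p$-basis of $\kappa$. Define Kummer characters $\chi_j:G\to\mathbb F_p$ by
$$\sigma(t_j^{1/p})=\zeta^{\chi_j(\sigma)}\,t_j^{1/p}.$$
For $I=\{j_1<\dots<j_i\}$, put $\chi_I=\chi_{j_1}\cup\dots\cup\chi_{j_i}$, and define $d\log t_I$ similarly. A form $\omega\in H^0(X_k,\Omega^i)$ is determined by its expansion $\sum_I f_I\,d\log t_I$ with $f_I\in\kappa$. Set
$$\ell(\omega)=\sum_I f_I\chi_I\ \in\ H^i(G,\bar R/p).$$
The map $\ell$ is $k$-linear and takes wedge products to cup products.

**Proposition A.** *The classes $\chi_I\in H^i(G,\bar R/p)$ are linearly independent over $R/p$.*

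**Proposition B.** *For every $\omega\in H^0(X_k,\Omega^i)$, the class $i!\,\lambda^i\ell(\omega)$ lies in the image of*
$$H^i(U,\mathbb F_p)\otimes\mathfrak o/p\longrightarrow H^i(G,\bar R/p).$$

*Proof of Theorem 1.* Let $N\subset H^i(G,\mathbb F_p)$ be the image of $H^i(U,\mathbb F_p)$ in case (a), and of $\bigwedge^iH^1(U,\mathbb F_p)$ in case (b). Let $\omega_1,\dots,\omega_h$ be a basis of the corresponding space of $i$-forms. It suffices to show that $\dim N\ge h$.

Each $\lambda^i\ell(\omega_n)$ comes from $N\otimes\mathfrak o/p$. In case (a) this is Proposition B, since $i!$ is a unit. In case (b) it follows from Proposition B in degree $1$ by taking products.

Lift these $h$ classes to $\mathfrak o^{\dim N}$. If $\dim N<h$, the lifts satisfy a linear relation with coefficients $a_n\in\mathfrak o$, not all in $\mathfrak m$. Write $\omega_n=\sum_I f_{n,I}\,d\log t_I$. Proposition A gives
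$$\lambda^i\sum_n a_nf_{n,I}=0\quad\text{in }R/p\qquad\text{for every }I.$$
Since $v(\lambda^i)=i/(p-1)<1$, none of the sums $\sum_na_nf_{n,I}$ is a unit. Reducing modulo $\mathfrak m$ gives a nontrivial $k$-linear relation $\sum\bar a_n\omega_n=0$, a contradiction. ∎

## 3. Proof of Proposition A

For an algebraic extension $E/F$, let $R_E$ be its valuation ring. Every element of $E^\times$ is an element of $C^\times$ times a unit. Call $E$ *good* if every element of $R_E/p$ is a $p$-th power.

**Lemma 3.** *If $E$ is good and $E'/E$ is cyclic of degree $p$, then $\operatorname{Tr}_{E'/E}(R_{E'})\supset\mathfrak m$, and $E'$ is good.*

*Proof.* Choose $a_n\in\mathfrak o$ with $a_0=1$ and $a_{n+1}^p=pa_n$. Then $v(a_n)=(1-p^{-n})/(p-1)$. We claim that for each $n\ge1$,
$$E'=E(u^{1/p})\quad\text{for some }u=1+a_n^pb\text{ with }b\in R_E.$$
For $n=1$, scale a Kummer generator by $C^\times$ to make it a unit, and divide it by a $p$-th power congruent to it modulo $p$. To pass from $n$ to $n+1$, choose $c\in R_E$ with $b\equiv c^p \pmod p$. Then $u/(1+a_nc)^p\in1+pa_nR_E$, as required.

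Fix $n\ge3$. Put $a=a_n$ and $\varepsilon=p/a^{p-1}$, so that $v(\varepsilon)=p^{-n}$. The element $z=(u^{1/p}-1)/a$ has minimal polynomial
$$q(T)=\frac{(1+aT)^p-u}{a^p}\in R_E[T],\qquad q(T)\equiv T^p+\varepsilon T-b\pmod a.$$
Its derivative $q'(z)=\varepsilon(1+az)^{p-1}$ is $\varepsilon$ times a unit. Euler's formulas say that $\operatorname{Tr}(z^{p-1}/q'(z))=1$, and that the trace dual of $R_E[z]$ is $q'(z)^{-1}R_E[z]$. Hence
$$\varepsilon\in\operatorname{Tr}(R_{E'}),\qquad \varepsilon R_{E'}\subset R_E[z].$$
As $n$ can be arbitrarily large, the first relation proves the assertion about traces.

The second relation gives $\varepsilon^pR_{E'}\subset R_E[\varepsilon z]$. The $p$-th powers form a subring of $R_{E'}/\varpi$. This subring contains the image of $R_E$. It also contains $\varepsilon z\equiv b-z^p$, because $\varpi$ divides $a$. So for every $y\in R_{E'}$, the element $\varepsilon^py$ is a $p$-th power modulo $\varpi$.

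Since $n\ge3$, we can write $\varpi=\varepsilon^p\gamma^p$ with $\gamma\in\mathfrak m$. Dividing by $\varepsilon^p$ gives $y=w_0^p+\gamma^py_1$ with $w_0,y_1\in R_{E'}$. Repeat with $y_1$, and so on. For large $r$ we obtain
$$y\equiv(w_0+\gamma w_1+\dots+\gamma^rw_r)^p\pmod p.\qquad∎$$

Let $F_\infty=F(t_1^{1/p^\infty},\dots,t_d^{1/p^\infty})$. Since the $t_j$ are a $p$-basis of $\kappa$, adjoining their $p^n$-th roots gives a residue extension of the full degree $p^{nd}$. Therefore $\Gamma=\operatorname{Gal}(F_\infty/F)\cong\mathbb Z_p^d$, and the valuation ring of $F_\infty$ is
$$R_\infty=\bigoplus_{\alpha\in(\mathbb Z[1/p]\cap[0,1))^d}R\,t^\alpha .$$
This decomposition is $\Gamma$-stable. Its summand with $\alpha=0$ gives an injection
$$\bigoplus_{|I|=i}(R/p)\,\chi_I=H^i(\Gamma,R/p)\hookrightarrow H^i(\Gamma,R_\infty/p).\tag{1}$$

The field $F_\infty$ is good, because $R_\infty/p$ is generated by $\mathfrak o/p$, by $\kappa=\kappa^p[t_1,\dots,t_d]$ and by the $t^\alpha$. Every finite Galois extension $E/F_\infty$ is a tower of cyclic extensions of degree $p$. Lemma 3 and $\mathfrak m^2=\mathfrak m$ therefore give $\operatorname{Tr}_{E/F_\infty}(R_E)\supset\mathfrak m$.

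For $x\in R_E$, multiplication by $\operatorname{Tr}(x)$ on $H^j(\operatorname{Gal}(E/F_\infty),R_E)$ factors as $\mathrm{cores}\circ x\circ\mathrm{res}$ through the cohomology of the trivial group. So $\mathfrak m$ kills this cohomology for $j>0$. Passing to the limit, $\mathfrak m$ kills the cohomology of the cone of
$$R_\infty\to R\Gamma(\operatorname{Gal}(\bar F/F_\infty),\bar R).$$
Modules killed by $\mathfrak m$ are closed under extensions. Reducing modulo $p$ and applying the Hochschild–Serre spectral sequence, we find that $\mathfrak m$ kills the kernel of
$$H^i(\Gamma,R_\infty/p)\to H^i(G,\bar R/p).$$
No nonzero element of $R/p$ is killed by $\mathfrak m$. Together with (1), this proves Proposition A. ∎

## 4. Coherent cohomology becomes constant on covers

Let $V$ be a valuation ring with algebraically closed fraction field $K$ of characteristic $0$. Let $L/K$ be an algebraically closed extension of finite transcendence degree. The Riemann–Zariski space $Z(L/V)$ is the space of valuation rings of $L$ containing $V$. Its structure sheaf has stalk $V'$ at the point $V'$.

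A *model* is an integral proper $V$-scheme $Y$ with a dominant $V$-morphism $\operatorname{Spec}L\to Y$. Models are flat over $V$, hence finitely presented [St, Tag 053E], and they form a cofiltered system.

Recall that $Z(L/V)$ is the limit of the models as a ringed space. Indeed, each element of $L$ defines a morphism to $\mathbb P^1$ on some model, so the local rings of the limit are valuation rings. The valuative criterion gives the inverse map. We use the fact that cohomology turns cofiltered limits of spectral spaces, along quasi-compact maps, into colimits.

**Lemma 4.** $R\Gamma(Z(L/V),\mathcal O/p)=V/p$.

*Proof.* This is clear if $L=K$. Suppose that the transcendence degree is $1$. Models whose generic fibre is a smooth curve are cofinal, so by (I) the semistable ones among them are cofinal. Such a model $Y$ has geometrically reduced and connected fibres of dimension $1$. Therefore
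$$H^0(Y,\mathcal O/p)=V/p,\qquad H^1(Y,\mathcal O/p)=H^1(Y,\mathcal O)/p,\qquad H^{\ge2}(Y,\mathcal O/p)=0.$$
It remains to kill $H^1$.

For each of the finitely many $p$-torsion divisor classes $[\mathfrak d]$ on $Y_K$, write $p\mathfrak d=\operatorname{div}(g)$. Choose a semistable model $Y'\to Y$ whose function field contains all these $g^{1/p}$. Let $J$ and $J'$ be the Jacobians of $Y$ and $Y'$, as in (II).

The pullback $J\to J'$ kills the generic fibre of $J[p]$. Since $J[p]$ is flat and $J'$ is separated, it kills $J[p]$. Hence it factors through multiplication by $p$ on $J$. On Lie algebras, this says that $H^1(Y,\mathcal O)\to H^1(Y',\mathcal O)$ is divisible by $p$, as required.

In general, choose an algebraically closed intermediate field $L'$ with $\operatorname{trdeg}(L/L')=1$, and consider the restriction map $\pi:Z(L/V)\to Z(L'/V)$. The preimages of the quasi-compact open neighbourhoods of a point $V'$ have intersection $Z(L/V')$. So the stalk of $R\pi_*(\mathcal O/p)$ at $V'$ is $R\Gamma(Z(L/V'),\mathcal O/p)$, which is $V'/p$ by the case just proved. Thus $R\pi_*(\mathcal O/p)=\mathcal O/p$, and we conclude by induction. ∎

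For an $X_{\mathfrak o}$-scheme $Y$, let $j:Y^\circ\hookrightarrow Y$ be the preimage of $U$. Define
$$\mathcal O^+=\text{the integral closure of }\mathcal O_Y\text{ in }j_*\mathcal O_{Y^\circ},\qquad \mathcal A=\mathcal O^+/p.$$
These sheaves are quasi-coherent, functorial in $Y$, and compatible with étale localization. In particular their Zariski and étale cohomology agree.

Now let $Y$ be proper over $X_{\mathfrak o}$, and let $\Lambda(Y)$ be the ring of locally constant functions $Y^\circ\to\mathfrak o/p$. Idempotents on $Y^\circ$ are sections of $\mathcal O^+$, so there is a natural map $\Lambda(Y)\to H^0(Y,\mathcal A)$. It is injective, because each $C$-point of $Y^\circ$ extends to an $\mathfrak o$-point of $Y$, at which we can evaluate.

A *cover* is a morphism $Y'\to Y$ of proper $X_{\mathfrak o}$-schemes such that $Y'^\circ\to Y^\circ$ is surjective. A *hypercover* is a simplicial proper $X_{\mathfrak o}$-scheme $Y_\bullet$ such that $Y^\circ_\bullet\to U$ is a proper hypercovering. Explicitly, for each geometric point $u$ of $U$, let $Y_\bullet(u)$ be the simplicial set of lifts of $u$. The condition is that every map $\partial\Delta^m\to Y_\bullet(u)$, for $m\ge0$, extends to $\Delta^m$.

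**Lemma 5.** *Let $Y_\bullet$ be a hypercover and let $\alpha\in H^i(Y_\bullet,\mathcal A)$. After pullback along some map of hypercovers $Y'_\bullet\to Y_\bullet$, the class $\alpha$ is represented by a cocycle in $\Lambda(Y'_i)$.*

*Proof.* *Step 1.* Let $Y$ be proper over $X_{\mathfrak o}$. We claim that each class in $H^b(Y,\mathcal A)$ with $b>0$ dies on some cover $Y'$, and that each class with $b=0$ lands in $\Lambda(Y')$ for some cover $Y'$.

Replace $Y$ by the disjoint union of the reduced closures of the irreducible components of $Y^\circ$, and treat each separately. Then $Y$ is a model over $\mathfrak o$ for an algebraic closure $L$ of its function field. For a model $Y'\to Y$, the inverse image of $\mathcal O^+_{Y'}$ on $Z=Z(L/\mathfrak o)$ lies between that of $\mathcal O_{Y'}$ and $\mathcal O_Z$. Hence
$$\varinjlim_{Y'}H^b(Y',\mathcal A)=H^b(Z,\mathcal O/p),$$
and Lemma 4 proves the claim.

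*Step 2.* Given a cover $T\to Y_n$, there is a map of hypercovers $Y'_\bullet\to Y_\bullet$ such that $Y'_n\to Y_n$ factors through $T$. Namely, put
$$Y'_m=Y_m\times_{\prod Y_n}\prod T,$$
where the products are taken over $X_{\mathfrak o}$ and indexed by the monotone maps $[n]\to[m]$. A map from a simplicial set $S$ to $Y'_\bullet(u)$ is a map $S\to Y_\bullet(u)$ together with a lift $S_n\to T(u)$. Since $T(u)\to Y_n(u)$ is surjective, $Y'_\bullet$ has the required extension property.

*Step 3.* Consider the functorial spectral sequence
$$E_1^{n,b}=H^b(Y_n,\mathcal A)\ \Longrightarrow\ H^{n+b}(Y_\bullet,\mathcal A).$$
If $\alpha$ lies in filtration step $n<i$, its image in $E_\infty^{n,i-n}$ is represented by an element of $H^{i-n}(Y_n,\mathcal A)$. By Steps 1 and 2, a refinement kills that element, and so moves $\alpha$ into step $n+1$.

After at most $i$ refinements, $\alpha$ is represented by a cocycle in $H^0(Y_i,\mathcal A)$. One more refinement puts this cocycle in $\Lambda(Y_i)$. It is a cocycle of $\Lambda(Y_\bullet)$ because $\Lambda\to H^0(-,\mathcal A)$ is injective. ∎

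## 5. The cocycle of a form

### Roots

Let $\mathcal M\subset\mathcal O_X$ be the étale sheaf of monoids of functions invertible away from $D$. We work on the étale site of an $X_{\mathfrak o}$-scheme $Y$, and keep the notation $\mathcal O_X,\mathcal M,\Omega^1$ for the sheaf-theoretic inverse images.

The sheaf $\mathcal O^+$ is $p$-torsion-free and integrally closed in $\mathcal O^+[1/p]$. Hence
$$x\mapsto x^p\quad\text{is an injective ring homomorphism}\quad\mathcal O^+/\varpi\to\mathcal A.\tag{2}$$

For $a\in\{\varpi^2,p\}$, let $\mathcal N_a$ be the sheaf of monoids of sections of $\mathcal O^+$ invertible on $Y^\circ$, modulo the units of $\mathcal O^+$ congruent to $1$ modulo $a$. There is a multiplicative map $\mathcal N_a\to\mathcal O^+/a$, which identifies the two sheaves of units. Raising to the $p$-th power gives a map $\mathcal N_{\varpi^2}\to\mathcal N_p$.

**Definition.** A *root* consists of a ring homomorphism and a monoid homomorphism
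$$\rho:\mathcal O_X\to\mathcal O^+/\varpi^2,\qquad r:\mathcal M\to\mathcal N_{\varpi^2},$$
such that $r$ lifts $\rho|_{\mathcal M}$ and
$$\rho(g)^p=g\ \text{ in }\mathcal A,\qquad r(m)^p=m\ \text{ in }\mathcal N_p.$$

Away from $D$ the map $r$ is determined by $\rho$, so it can be ignored when $D=\emptyset$. We denote a root simply by $\rho$. Roots form a sheaf of sets $\mathcal P$, and they pull back along morphisms of $X_{\mathfrak o}$-schemes.

**Lemma 6.** *Over a chart, any choice of $s_j\in\mathcal O^+$ with $s_j^p=t_j$ gives a root with $r(t_j)=s_j$.*

*Proof.* The $t_j$ are a $p$-basis of $\mathcal O_X/p$. (Here we use that $W$ is unramified.) So raising to the $p$-th power is a ring isomorphism
$$(\mathcal O_X/p)[T_1,\dots,T_d]/(T_j^p-t_j)\ \xrightarrow{\ \sim\ }\ \mathcal O_X/p.$$
Define $\rho$ as its inverse followed by $T_j\mapsto s_j$.

Locally, a section of $\mathcal M$ has the form $ut^\alpha$ with $u$ a unit and $\alpha\in\mathbb N^d$. Put $r(ut^\alpha)=\rho(u)s^\alpha$. The only ambiguity in this expression comes from those $t_j$ that are units, and it is harmless because $\rho(t_j)=s_j$. ∎

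### The difference of two roots

Let $\rho$ and $\rho'$ be roots. By (2) they agree modulo $\varpi$. Likewise, the ratio of representatives of $r'(m)$ and $r(m)$ has $p$-th power in $1+p\mathcal O^+$. This ratio is therefore integral, and by (2) it lies in $1+\varpi\mathcal O^+$. So there are unique $x_g,y_m\in\mathcal O^+/\varpi$ with
$$\rho'(g)-\rho(g)\equiv\varpi x_g,\qquad r'(m)/r(m)\equiv1+\varpi y_m\pmod{\varpi^2}.$$
Computing modulo $\varpi^2$ gives
$$x_{g+h}=x_g+x_h,\quad x_{gh}=\rho(g)x_h+\rho(h)x_g,\quad y_{mm'}=y_m+y_{m'},\quad x_m=\rho(m)y_m .$$

Raise these identities to the $p$-th power and use $\rho(g)^p=g$. They then say that $g\mapsto x_g^p$ and $m\mapsto y_m^p$ form a logarithmic derivation with values in $\mathcal A$. It kills $W$, since every element of $W$ is a $p$-th power modulo $p$. We obtain an $\mathcal O_X$-linear map
$$\delta(\rho,\rho'):\Omega^1\to\mathcal A,\qquad dg\mapsto x_g^p,\quad d\log m\mapsto y_m^p .$$
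From the definition, $\delta(\rho,\rho'')=\delta(\rho,\rho')+\delta(\rho',\rho'')$.

For $\omega\in H^0(X_k,\Omega^i)$, define $c_\omega:\mathcal P^{i+1}\to\mathcal A$ by
$$\boxed{\,c_\omega(\rho_0,\dots,\rho_i)=\omega\big(\delta(\rho_0,\rho_1),\dots,\delta(\rho_{i-1},\rho_i)\big).\,}$$
Our convention is $(\eta_1\wedge\dots\wedge\eta_i)(\delta_1,\dots,\delta_i)=\det(\delta_a(\eta_b))$. The cochain $c_\omega$ is a Čech cocycle, since it is the $i$-th cup power of the $1$-cocycle $\delta$, contracted with $\omega$.

In any topos, a Čech cocycle on an object covering the final object defines a cohomology class. This class is compatible with refinement of the covering and with pullback along morphisms of topoi.

### Proof of Proposition B

*Step 1: a global class.* Cover $X$ by finitely many charts. Choose a finite Galois extension of the function field of $X$ containing their function fields and $p$-th roots of their coordinates. Let $Y_0$ be the base change to $\mathfrak o$ of the normalization of $X$ in this extension. By Lemma 6, roots exist étale locally on $Y_0$, and hence on every $Y_0$-scheme.

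The Čech nerve $Y_\bullet$ of $Y_0\to X_{\mathfrak o}$ is a hypercover. The sheaf $\mathcal P$ on $Y_\bullet$ covers the final object, so $c_\omega$ defines a class
$$[c_\omega]\in H^i(Y_\bullet,\mathcal A).$$
By Lemma 5, we may replace $Y_\bullet$ by a finer hypercover on which $[c_\omega]$ is represented by a cocycle $\varphi\in\Lambda(Y_i)$. By (III), $\varphi$ also defines a class
$$\beta\in H^i(Y^\circ_\bullet,\mathfrak o/p)=H^i(U,\mathfrak o/p)=H^i(U,\mathbb F_p)\otimes\mathfrak o/p .$$
We show that the image of $\beta$ in $H^i(G,\bar R/p)$ is $i!\,\lambda^i\ell(\omega)$.

*Step 2: restriction to $G$.* All points below are morphisms over $X_{\mathfrak o}$. By properness,
$$S_\bullet:=Y_\bullet(\bar R)=Y^\circ_\bullet(\bar F).$$
This simplicial discrete $G$-set has the extension property of §4, so it is an étale hypercovering of $\operatorname{Spec}F$. Let $\mathcal S$ be its topos of sheaves. By (III), $H^*(\mathcal S,\bar R/p)=H^*(G,\bar R/p)$.

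There are two morphisms of topoi
$$(Y_\bullet^\circ)_{\text{ét}}\ \xleftarrow{\ e^\circ\ }\ \mathcal S\ \xrightarrow{\ e\ }\ (Y_\bullet)_{\text{ét}} .$$
Their inverse image functors send a scheme $T$ étale over $Y_n^\circ$, respectively $Y_n$, to the $G$-set $T(\bar F)$, respectively $T(\bar R)$, over $S_n$. These functors preserve finite limits. They preserve coverings because $\bar F$ and $\bar R$ are strictly henselian.

The morphism $e^\circ$ lies over $\operatorname{Spec}F\to U$. So the restriction of $\beta$ to $G$ is the class of the invariant cocycle $\varphi|_{S_i}$. On the other hand, evaluation at $\bar R$-points gives a map $e^{-1}\mathcal A\to\bar R/p$, and the resulting class $e^*[c_\omega]$ is also represented by $\varphi|_{S_i}$. Thus the image of $\beta$ in $H^i(G,\bar R/p)$ is $e^*[c_\omega]$.

*Step 3: computation.* Let $P$ be the set of roots on $\operatorname{Spec}\bar R$. The generic point of $X_k$ is not on $D$, so these are just the ring homomorphisms $\rho:R_0\to\bar R/\varpi^2$ with $\rho(g)^p=g$ in $\bar R/p$. Such a root is determined by the values $\rho(t_j)$. Hence $P$ is a discrete $G$-set.

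Pulling back roots gives a map $e^{-1}\mathcal P\to P$ compatible with $c_\omega$. So $e^*[c_\omega]$ is the class of the Čech cocycle $c_\omega:P^{i+1}\to\bar R/p$ in the category of discrete $G$-sets. Equivalently, for any $\rho\in P$, it is the class of the homogeneous group cocycle
$$(\sigma_0,\dots,\sigma_i)\longmapsto c_\omega(\sigma_0\rho,\dots,\sigma_i\rho).\tag{3}$$

Take $\rho$ with $\rho(t_j)=t_j^{1/p}$, given by Lemma 6 for the chart fixed in §2. Let $\sigma,\tau\in G$, and let $n\in\{0,\dots,p-1\}$ represent $\chi_j(\sigma^{-1}\tau)$. Then $\tau\rho(t_j)/\sigma\rho(t_j)=\zeta^n$, so in $\bar R/p$ we have
$$\delta(\sigma\rho,\tau\rho)(d\log t_j)=\Big(\frac{\zeta^n-1}{\varpi}\Big)^p=\lambda\,(1+\zeta+\dots+\zeta^{n-1})^p=\lambda\,\chi_j(\sigma^{-1}\tau).$$
For $\omega=\sum f_I\,d\log t_I$, the cocycle (3) is therefore
$$\lambda^i\sum_{I=\{j_1<\dots<j_i\}}f_I\,\det\big(\chi_{j_b}(\sigma_{a-1}^{-1}\sigma_a)\big)_{1\le a,b\le i}.$$
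By anticommutativity of the cup product, each of the $i!$ signed terms of the determinant represents $\chi_I$. Hence $e^*[c_\omega]=i!\,\lambda^i\ell(\omega)$. This proves Proposition B, and with it Theorem 1. ∎

## 6. Other ground fields and essential dimension

*Proof of Corollary 2.* Let $B$ be a discrete valuation subring of the ground field, with uniformizer $p$, over which the pair has good reduction. By Cohen's structure theory there is a local embedding $B\to W(k)$, where $k$ is an algebraic closure of $B/p$. Theorem 1 applies to the base change $(X,D)$ to $W(k)$. By semicontinuity,
$$\dim H^0(X_k,\Omega^i)\ge\dim H^0(\mathsf X,\Omega^i_{\mathsf X}(\log\mathsf D)).$$

Both $C$ and the given ground field contain an algebraic closure of $B[1/p]$. Extending an algebraically closed ground field of characteristic $0$ does not change cohomology with coefficients in $\mathbb F_p$. Nor does it change the kernel of restriction to the generic point. Indeed, if a class dies on a dense open set over the larger field, we can spread this out over a variety over the smaller field and specialize to a general closed point.

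So both bounds of Theorem 1 hold at the generic point of $\mathsf X$, and hence on every dense open set.

Finally, any pair spreads out to a smooth proper pair over a subring that is smooth and finitely generated over $\mathbb Z$. For large $p$, this ring has a nonempty fibre over $p$. Localizing at a generic point of that fibre gives a suitable $B$. ∎

The bounds on essential dimension follow as in [FKW]. We include the short argument.

**Corollary 7** ([FKW, Theorems 1 and 2]).

*(a) In the situation of Corollary 2, put $\mathsf U=\mathsf X\smallsetminus\mathsf D$, and let $\mathsf Y\to\mathsf U$ be a torsor under a finite group $\Pi$. If $H^i(\Pi,\mathbb F_p)\to H^i(\mathsf U,\mathbb F_p)$ is surjective and $H^0(\mathsf X,\Omega^i_{\mathsf X}(\log\mathsf D))\ne0$, then $\operatorname{ed}(\mathsf Y/\mathsf U;p)\ge i$.*

*(b) If $\mathsf X$ has maximal Albanese dimension, then for all large $p$ its mod $p$ homology cover has $p$-essential dimension $\dim\mathsf X$.*

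*Proof.* Suppose that a class in $H^i(\Pi,\mathbb F_p)$ has nonzero image at the generic point. By corestriction, it stays nonzero over every extension of degree prime to $p$. Over such an extension the torsor cannot descend to a field of transcendence degree less than $i$, because that field has cohomological dimension less than $i$. So the $p$-essential dimension is at least $i$. Part (a) now follows from Corollary 2.

For (b), let $d=\dim\mathsf X$, and choose $d$ global $1$-forms with nonzero wedge product. Spread them out along with $\mathsf X$. For large $p$ their product is nonzero on $X_k$, and $d\le p-2$. By Theorem 1(b), some product of $d$ classes in $H^1(\mathsf X,\mathbb F_p)$ is nonzero at the generic point.

The group $\Pi$ of the mod $p$ homology cover satisfies $H^1(\Pi,\mathbb F_p)=H^1(\mathsf X,\mathbb F_p)$. So this product comes from $H^d(\Pi,\mathbb F_p)$, and the $p$-essential dimension is at least $d$. The opposite inequality holds by definition. ∎

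The applications to locally symmetric varieties in [FKW, §3] use prismatic cohomology only through [FKW, Corollary 2.2.13], which we have reproved. Their proofs therefore go through unchanged without it.

## References

[AGT] A. Abbes, M. Gros, T. Tsuji, *The $p$-adic Simpson correspondence*, Ann. of Math. Studies 193, 2016.

[Be] A. Beilinson, *$p$-adic periods and derived de Rham cohomology*, J. Amer. Math. Soc. 25 (2012), 715–738.

[Bh] B. Bhatt, *$p$-divisibility for coherent cohomology*, arXiv:1204.5831.

[BS] B. Bhatt, P. Scholze, *Prisms and prismatic cohomology*, Ann. of Math. 196 (2022), 1135–1275.

[BE] S. Bloch, H. Esnault, *The coniveau filtration and non-divisibility for algebraic cycles*, Math. Ann. 304 (1996), 303–314.

[BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron models*, Springer, 1990.

[DI] P. Deligne, L. Illusie, *Relèvements modulo $p^2$ et décomposition du complexe de de Rham*, Invent. Math. 89 (1987), 247–270.

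[Fa] G. Faltings, *$p$-adic Hodge theory*, J. Amer. Math. Soc. 1 (1988), 255–299.

[FKW] B. Farb, M. Kisin, J. Wolfson, *Essential dimension via prismatic cohomology*, Duke Math. J. 173 (2024), 3059–3106; arXiv:2110.05534.

[KZ] J. Kollár, Z. Zhuang, *Essential dimension of isogenies*, arXiv:2402.15362.

[K] T. Koshikawa, *Logarithmic prismatic cohomology I*, preprint, 2020.

[KY] T. Koshikawa, Z. Yao, *Logarithmic prismatic cohomology II*, preprint, 2023.

[SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Lecture Notes in Math. 269, 270, 305.

[St] *The Stacks Project*.

[Ta] J. Tate, *$p$-divisible groups*, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158–183.

[Te] M. Temkin, *Stable modification of relative curves*, J. Algebraic Geom. 19 (2010), 603–677; arXiv:0707.3953.
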